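# Airy solutions of Painlevé II: asymptotics uniform in the parameter and sharp pole-free regions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deaño found the large-$z$ behaviour of the Airy tau functions $\tau_n$ of Painlevé II for fixed $n$. We prove a version that is uniform in $n$ and in the seed function, and that includes the subdominant exponentials. It determines the maximal extension of each of his pole-free sectors and locates the rows of poles along its boundary. For the seed $\mathrm{Ai}$ we remove the assumption that $z$ is large: for every $n$, all zeros of $\tau_n$ lie in $|\arg z|<\pi/3$, and this angle is optimal. We also prove the monotonicity conjecture of Clarkson, Loureiro and Van Assche for every $n$.

## 1. Setting and known results

Let $\phi=C_1\mathrm{Ai}+C_2\mathrm{Bi}\ne0$ and $x=-2^{-1/3}z$. Put $T_0=1$ and
$$T_n[\phi](x)=\det\big(\phi^{(i+k)}(x)\big)_{i,k=0}^{n-1},\qquad \tau_n(z)=2^{-n(n-1)/3}\,T_n[\phi](x).$$
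The function $q_n=\frac{d}{dz}\log(\tau_{n-1}/\tau_n)$ solves $q''=2q^3+zq+n-\frac12$. Its poles are the zeros of $\tau_{n-1}\tau_n$.

The best previous results known to me are the following.

* **Fixed $n$, all seeds.** Deaño [D] expands $\tau_n$ as a sum of $n+1$ exponential terms as $z\to\infty$, in $|\arg(-z)|<\pi/3$ and on the oscillatory rays. For $C_2=0$ the sector is $|\arg(-z)|<\pi$. Neither the errors nor the meaning of "large $z$" are controlled in $n$.
* **Large $n$, seed $\mathrm{Ai}$ and its two rotations.** Bleher, Deaño and Yattselev [BDY] prove the topological expansion in the one-cut region of the cubic matrix model. See [BD] for the critical point and [B0] for the two-cut region. Barhoumi, Bleher, Deaño and Yattselev [B1] deduce scaling limits and pole-free regions for sufficiently large $n$.
* **Large $n$, other seeds.** The same authors [B2] determine the phase diagram. They leave the asymptotics, and the proof that the predicted regions are pole-free, to future work. Formal transseries for the cubic model appear in [MSW, MPP, K].
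* **Results for every $n$.** For the seed $\mathrm{Ai}$, Clarkson, Loureiro and Van Assche [CLV] prove that $b_n(x)=-2^{1/3}q_{n+1}(z)$ is positive for $x\ge0$. They conjecture that $0<b_n'<1/(2\sqrt x)$, which implies Clarkson's conjecture [C] that $q_{n+1}<q_n$ for $z\le0$. In [B1], $b_n'>0$ is proved for sufficiently large $n$.

Besides standard properties of Airy functions, we use only the Toda equation and the $\sigma$-form of Painlevé II ([O], [C]; see [D, §1]). For $f=\log T_n[\phi]$ and $n\ge1$ they read
$$T_{n+1}T_{n-1}=T_n^2f'',\tag{1}$$
$$f'''^2+4f''^3-4xf''^2+4f'f''=n^2.\tag{2}$$
Since $T_n$ has order at most $3/2$, the identity $f'''\equiv0$ would force $f''\equiv0$, contradicting (2). So differentiating (2) gives
$$f''''+6f''^2-4xf''+2f'=0.\tag{3}$$

## 2. New results

Put $\phi_+=\frac12(\mathrm{Bi}-i\,\mathrm{Ai})=e^{-\pi i/6}\mathrm{Ai}(e^{-2\pi i/3}x)$. If $C_2\neq0$, then $\phi=2C_2(\phi_++\kappa\,\mathrm{Ai})$ with $\kappa=\frac12(C_1/C_2+i)$. Write
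$$T_n[\phi_++\kappa\,\mathrm{Ai}]=\sum_{j=0}^n\kappa^j\,T_{n,j}.$$
Rotation by $2\pi/3$ and complex conjugation permute the seeds, so the results below transfer to the other sectors. The seed $\mathrm{Ai}$ is a rotation of the case $\kappa=0$.

Let
$$x_n=3(n/2)^{2/3},\qquad \vartheta=\arg(x-x_n),\qquad \Pi=\{-\pi/3\le\arg x\le2\pi/3\}.$$
The equation
$$x=\beta^2+n/\beta$$
maps the sector $0<\arg\beta<\pi/3$ conformally onto the interior of $\Pi$ slit along $[x_n,\infty)$ (Lemma 5). Restrict $\beta(x)$ to $\{x\in\Pi:0\le\vartheta<3\pi/2\}$, and continue it by Schwarz reflection to the quadrant $-\pi/2<\vartheta<0$. Call the union $\Omega_n$. On it define
$$r=\Big(1-\frac n{2\beta^3}\Big)^{1/2},\qquad p=2\beta r,\qquad \zeta=\int_{x_n}^xp\,dx=\frac23xp-n\log\frac{1+r}{1-r}.$$
All branches, and $\arg\zeta$, are continued from $(x_n,\infty)$, where $\beta,r,\zeta>0$. Our only large parameter is
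$$|\zeta|\asymp|x-x_n|^{5/4}(|x|+x_n)^{1/4}.\tag{4}$$
Below, $G$ is the Barnes function.

**Theorem 1 (dominant term).** Fix $m\ge1$ and $\delta>0$. There is $R$ such that, for all $n\ge1$ and all $x\in\Omega_n$ with $|\zeta|\ge R$ and $-\frac\pi2+\delta\le\arg\zeta\le\frac{3\pi}2-\delta$,
$$T_{n,0}=\frac{G(n+1)}{2^{n(n+1)/2}\pi^{n/2}}\exp\Big(\sum_{k=0}^mF_k+O(|\zeta|^{-2m})\Big).$$
Here
$$F_0=\frac23n\beta^3+n^2-\frac{n^2}2\log\beta+\frac{n^3}{12\beta^3},\qquad F_1=-\frac1{12}\log r,$$
and the terms $F_k=O(|\zeta|^{2-2k})$, $k\ge2$, are given by a recursion in §4. The number $R$ and the implied constants depend only on $m$ and $\delta$.

For large $n$ this is the expansion of [BDY]. What is new is the error bound, which holds for every $n$, from infinity down to distance $O(n^{-2/15})$ from $x_n$.

For the main theorem, define
$$\eta=\frac n{2\beta p^5},\qquad \xi_1=\kappa\,\frac{(n/e)^n}{\Gamma(n)}\,\frac{e^{-\zeta}}{(2\beta p^5)^{1/2}},\qquad \xi_{j+1}=-j\Big(1-\frac jn\Big)\eta\,\xi_j,$$
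and $Q_j=\kappa^jT_{n,j}/T_{n,0}$.

**Theorem 2 (all seeds).** Fix $J\ge1$ and $\delta>0$. There is $R$ such that the following hold for all $n\ge1$, all $\kappa\in\mathbb C$, and all $x\in\Omega_n$ with $|\zeta|\ge R$ and $-\frac\pi2+\delta\le\arg\zeta\le\pi-\delta$.

(a) For $1\le j\le\min(n,J)$ we have $Q_j=\xi_1\cdots\xi_j\,(1+O(|\zeta|^{-1}))$. Explicitly,
$$\frac{T_{n,j}}{T_{n,0}}=(-1)^{\lfloor j/2\rfloor}\frac{G(j+1)G(n-j+1)}{G(n+1)}\Big(\frac ne\Big)^{nj}\frac{e^{-j\zeta}}{(2\beta p^5)^{j^2/2}}\big(1+O(|\zeta|^{-1})\big).$$

(b) If $n\ge J$ and $|\xi_J|\le1$, then $\sum_{j\ge J}|Q_j|=O(|\xi_1\cdots\xi_J|)$.

The number $R$ and the implied constants depend only on $J$ and $\delta$.

For fixed $n$ and $x\to\infty$ we have
$$e^{-\zeta}\sim(8ex^{3/2}/n)^ne^{-\frac43x^{3/2}},\qquad 2\beta p^5\sim64x^3.\tag{5}$$
Taking $J=n$ therefore recovers all $n+1$ exponential terms of [D]. A single formula covers $-\pi/3<\arg x<2\pi/3$, which contains both the non-oscillatory sector and an oscillatory ray.

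Let $\mathcal O_n=\{x\in\Omega_n:|\arg\zeta|<\pi/2\}=n^{2/3}\mathcal O_1$. It is bounded by two arcs that leave $x_n$ at angles $\pm2\pi/5$ and tend to infinity in the directions $\pm\pi/3$.

**Corollary 3 (maximal pole-free regions).** Fix a seed with $C_2\ne0$.

(a) There is $C$ such that, for every $n$, all zeros of $T_n[\phi]$ in $\overline{\mathcal O_n}$ satisfy $|x-x_n|\le Cn^{-2/15}$.

(b) Let $\kappa\ne0$ and fix $j\ge1$. For all $n\ge j$ and all integers $k\ge k_0(j,\kappa)$, the equation $\log\xi_j=-(2k+1)\pi i$ has a solution $\zeta_{j,k}=2\pi ik+O(\log k)$. The function $T_n[\phi]$ has a zero at $\zeta=\zeta_{j,k}+O(1/k)$. Both estimates are uniform in $n$.

(c) The zeros of $T_n[\phi]$, divided by $n^{2/3}$, accumulate at every point of the upper arc of $\partial\mathcal O_1$ if $\kappa\ne0$, and at every point of the lower arc if $\kappa\ne i$.

For the generic seeds of [B2], this proves that $\mathcal O_1$ and its two rotations are pole-free in the scaling limit, and that none of them can be extended across any boundary point.

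**Theorem 4 (no largeness assumption).** Let $C_2=0$.

(a) For every $n\ge1$, all zeros of $\tau_n$ lie in the open sector $|\arg z|<\pi/3$. No smaller angle works for all $n$.

(b) If $|\arg(-z)|<2\pi/3$, then $q_n(z)\ne0$ and $|\arg(-q_n(z))|<\pi/3$.

(c) For all $n\ge0$ and $x\ge0$ we have $0<b_n'<1/(2b_n)<1/(2\sqrt x)$. Consequently $q_{n+1}(z)<q_n(z)$ for all $n\ge1$ and $z\le0$.

Part (a) is a statement of the type conjectured by Novokshenov and proved for the Hastings–McLeod solution in [HXZ]. We do not treat the interior of the pole regions as $n\to\infty$, beyond an arbitrary fixed number of rows.

The use of a Liouville variable to obtain doubly uniform errors follows Olver [Ol]. The variable $\xi_1$ is modelled on transasymptotic matching [CCH]. The exponent $j^2/2$ is the one expected from formal multi-instanton calculus [MSW]. The fixed-point map in §7 was introduced for positive sequences in [CLV]; the new observation is that it preserves a complex sector.

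## 3. The variable $\zeta$

Write $\rho=|\zeta|$, $D=d/d\zeta=p^{-1}d/dx$ and $\omega=\beta^3r^5$. Primes denote $x$-derivatives. Constants are independent of $n$ unless we say that $n$ is fixed.

**Lemma 5.**

(i) The map $\beta\mapsto x$ is conformal as stated in §2. On $\Omega_n$, the function $r$ is bounded, $|1+r|\ge1$, $\rho\asymp|\omega|$, and (4) holds.

(ii) $\zeta$ maps $\{x\in\Omega_n:-\pi/2<\arg\zeta\le\pi\}$ bijectively onto that sector.

(iii) From any point with $-\pi/2<\arg\zeta<3\pi/2$, the ray $\zeta+is$, $s\ge0$, lifts to $\Omega_n$.

*Proof.* (i) The rays $\arg\beta=0$ and $\arg\beta=\pi/3$ map to $[x_n,\infty)$ and $\partial\Pi$, and $x\to\infty$ as $\beta\to0$ or $\infty$. So the number of preimages in the sector is locally constant off these curves. For large $x$ the three roots are asymptotic to $\pm\sqrt x$ and $n/x$. Hence this number is $1$ in the slit half-plane and $0$ outside it.

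The end $\beta\to0$ lies under the slit and was discarded in defining $\Omega_n$. So $r$ is bounded, and $\beta\sim\sqrt x$ at infinity.

For $\vartheta\ge0$, both $r^2$ and $p^2=4\beta^2-2n/\beta$ lie in the closed upper half-plane. Thus $r$ and $p$ lie in the closed first quadrant, and they vanish only at $x_n$. Integrating $p$ along $[x_n,x]$ gives
$$\zeta\ne0,\qquad\vartheta\le\arg\zeta\le\vartheta+\pi/2.\tag{6}$$
The ratio $\zeta/\omega$ depends only on $x/n^{2/3}$. It is continuous and nonzero up to the boundary, with limits $8/15$ at $x_n$ and $4/3$ at infinity. Hence $\rho\asymp|\omega|$. The same compactness argument gives (4).

(ii) On the convex set $W=\{0\le\arg x\le2\pi/3\}$ the derivative $p$ lies in a quadrant, so $\zeta$ is injective there.

Also $\operatorname{Im}\zeta\le0$ on $\partial W$. On $[0,\infty)$ this follows from the definition. On the other ray $\arg p=\pi/3$, so $d\zeta$ is real. Since $\zeta\to\infty$ at infinity, $\zeta(W)$ contains the closed upper half-plane. Now use (6) and reflection.

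(iii) By (ii), we need only follow the ray while $\arg\zeta>\pi$. The velocity $i/p$ points into $\Pi$ on $\partial\Pi$. Along the ray $\arg\zeta$ decreases, so by (6) the lift cannot reach $\vartheta=3\pi/2$. By (4) it cannot reach $x_n$ or infinity. ∎

All paths below run upwards or to the right in the $\zeta$-plane, and only upwards in the proof of Theorem 1. They stay in the sector of the theorem being proved. On them $\rho\asymp\rho_0+s$, where $\rho_0$ is the initial value and $s$ is arclength.

Put $\mu=p^{-3}$ and $\ell=D\log p$. From $\beta'=2\beta/p^2$ we get
$$\mu=\frac{r^2}{8\omega},\quad \eta=\frac{1-r^2}{32\omega},\quad D\log\beta=2\mu,\quad D\log r=12\eta,\quad \ell=2\mu+12\eta.\tag{7}$$
Consequently
$$\mu,\ell=O(\rho^{-1}),\qquad \rho^{-2}\lesssim|\eta|\lesssim\rho^{-1},\qquad \mu^2=\frac\eta{nr}=\eta\Big(\frac1n+O(\rho^{-1})\Big).\tag{8}$$
For the lower bound on $\eta$, use (7) if $|r|\le\frac12$ and $\eta=nr^5/(64\omega^2)$ otherwise. For the last estimate, use $(1-r)/(nr)=r^4/(2\omega(1+r))$.

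Let $y=n/(2\beta)=p^5\eta$. Direct calculation gives
$$F_0'=2xy-3y^2,\quad F_0''=y,\quad F_0'''=-2p^3\eta,\quad 4xy^2-8y^3=n^2,\quad 4x-12y=p^2.$$
For any seed, define
$$u=\frac{f'-F_0'}p,\qquad v=\frac{f''-F_0''}{p^2},\qquad w=\frac{f'''}{p^3}.$$
Then (3) and (2) become
$$Du=v-\ell u,\qquad Dv=w+2\eta-2\ell v,\qquad Dw=v-6v^2-2\mu u-3\ell w,\tag{9}$$
$$w^2=v^2-4v^3-4u(\eta+\mu v).\tag{10}$$

We shall use the usual continuity argument: assume a bound on the part of a path already traversed, and deduce a strictly better one when $R$ is large. The functions involved are meromorphic, so such bounds also exclude poles. We enlarge $R$ finitely many times without comment.

## 4. Proof of Theorem 1

**Data at infinity.** Fix $n$. The function $T_{n,j}$ is a polynomial in $x,\phi_+,\phi_+',\mathrm{Ai},\mathrm{Ai}'$. It is homogeneous of degree $n-j$ in $(\phi_+,\phi_+')$ and of degree $j$ in $(\mathrm{Ai},\mathrm{Ai}')$. So in closed subsectors of $-\pi/3<\arg x<\pi$ it equals $x^{-n/4}e^{\frac23(n-2j)x^{3/2}}$ times a function with a differentiable asymptotic series in descending powers of $x^{1/2}$.

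Induction using (1) gives
$$T_{n,0}\sim\frac{G(n+1)}{2^{n(n+1)/2}\pi^{n/2}}\,x^{-n^2/4}e^{\frac23nx^{3/2}},\qquad \psi_n:=\frac{T_{n,1}}{T_{n,0}}\sim\frac{(8x^{3/2})^{n-1}}{(n-1)!}e^{-\frac43x^{3/2}}.\tag{11}$$
For the second formula, differentiate the logarithm of (1) in $\kappa$ at $\kappa=0$:
$$\psi_{n+1}=2\psi_n-\psi_{n-1}+\psi_n''/(\log T_{n,0})''\sim 8x^{3/2}\psi_n/n.$$

**The formal solution.** Let $\mathcal P_k=\omega^{-k}\mathbb Q[r^2]$ and $\mathcal P_k^0=(1-r^2)\mathcal P_k$. We say that their elements have degree $k$; they are $O(\rho^{-k})$. By (7), $D$ maps $\mathcal P_k$ into $\mathcal P_{k+1}$ and $\mathcal P^0_k$ into $\mathcal P^0_{k+1}$.

Seek $u=\sum_{k\ge1}s_k$ with $s_k\in\mathcal P^0_{2k-1}$, and define $v,w$ by the first two equations of (9). The degree $2k$ part of (10) expresses $4\eta s_k$ as a sum of products involving only $s_1,\dots,s_{k-1}$. Each product is divisible by $(1-r^2)^2$. This determines $s_k\in\mathcal P^0_{2k-1}$, starting with $s_1=-\eta$.

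Differentiating (10) and cancelling $w=-2\eta+\cdots$ shows that the third equation of (9) also holds formally. We have $DF_1=s_1$. For $k\ge2$ we set $F_k=-\int_\zeta^\infty s_k\,d\zeta$.

For fixed $n$, re-expanding $F_0'+p\sum s_k$ at infinity gives a formal solution $f'=n\sqrt x+O(1)$ of (2) in descending powers of $x^{1/2}$. Such a solution is unique: a change $cx^a+\cdots$ in $f'$ changes the left side of (2) by $2ncx^{a-1/2}+\cdots$. So it is the asymptotic series of $(\log T_{n,0})'$.

**The uniform estimate.** Let $\mathbf u=(u,v,w)$ correspond to $T_{n,0}$. Let $\mathbf u_N$ be the sum of the formal terms of degree at most $N$, and put $\mathbf e=\mathbf u-\mathbf u_N$. Then $\mathbf u_N$ satisfies (9) up to $O(\rho^{-N-1})$. For $R$ large, $|\mathbf u_N|\le C/\rho$ with $C$ independent of $N$.

The constant linear part of (9) is $M(u,v,w)=(v,w,v)$, with eigenvalues $0,\pm1$. Choose a Hermitian norm in which $e^{isM}$ is unitary. On an upward vertical ray put $t=\rho_0+s$. As long as $|\mathbf e|\le1/t$,
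$$\frac d{dt}|\mathbf e|\ge-\frac{C_0}t|\mathbf e|-C_Nt^{-N-1},$$
where $C_0$ depends only on $\delta$.

Take $N>C_0+1$. For each fixed $n$, the previous step gives $\mathbf e=O(t^{-N-1})$ at the far end of the ray, where $\arg x\to\pi/3$. Multiply the inequality by $t^{C_0}$ and integrate from infinity. The boundary term vanishes, so
$$|\mathbf e|\le C_Nt^{-N}/(N-C_0),$$
with a constant independent of $n$. This improves the assumed bound, and hence holds on the whole ray.

Since $N$ is arbitrary, the formal series is a uniform asymptotic expansion of $\mathbf u$. In particular $T_{n,0}\ne0$, and
$$u,w=O(\rho^{-1}),\qquad v=O(\rho^{-2})\qquad\text{when }\kappa=0.\tag{12}$$
Now integrate $D(\log T_{n,0}-\sum_{k\le m}F_k)=O(\rho^{-2m-1})$ along the ray. The constant of integration follows from (11), because $F_0=\frac23nx^{3/2}-\frac{n^2}4\log x+o(1)$ for fixed $n$. ∎

## 5. Proof of Theorem 2

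Assume $\kappa\neq0$. Put $Q=\sum_jQ_j$ and $P=4x-12(\log T_{n,0})''$. By (12), $P=p^2(1+O(\rho^{-2}))$. Subtracting two copies of (3) gives
$$B(Q,Q)=0,\qquad\text{where}\quad B(X,Y)=(\mathsf D^4-P\mathsf D^2)X\cdot Y+2(XY)'.\tag{13}$$
Here $\mathsf D^kX\cdot Y=\partial_t^k[X(x+t)Y(x-t)]_{t=0}$ is Hirota's derivative.

**Lemma 6.** Suppose $X/Y=\xi_je^\gamma$ and $XY=e^{-(2j-1)\zeta+\chi}$, where $D^k\gamma,D^k\chi=O(\rho^{-k})$ for $1\le k\le4$. Then
$$B(X,Y)=p^4XY\big(-2D\gamma+O(\rho^{-2})\big).$$

*Proof.* With $a=\log(X/Y)$ and $c=\log(XY)$,
$$\frac{B(X,Y)}{XY}=a'^4+6a'^2c''+3c''^2+4a'a'''+c''''-P(a'^2+c'')+2c'.$$
This equals $p^4\big(-2D(a+\zeta)-(2j-1)(5\ell+2\mu)+O(\rho^{-2})\big)$. By (7), $D\log(\xi_je^\zeta)=-(j-\frac12)(5\ell+2\mu)$, and the claim follows. ∎

Let
$$\theta=\lambda\frac d{d\lambda},\qquad U_j(\lambda)=-\theta\log\big(\lambda^{j-1}(1+\lambda)\big),\qquad\varepsilon_j=\rho^{-1/2}(\log\rho)^{j-1}.$$
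We first prove the following by induction on $j$.

**Claim $(A_j)$.** If $j\le n$ and $2\le|\xi_j|\le4$, then
$$Q=\xi_1\cdots\xi_{j-1}(1+\xi_j)(1+O(\varepsilon_j)),\qquad (u,v,w)=(U_j,-\theta U_j,\theta^2U_j)(\xi_j)+O(\varepsilon_j).$$

### Step 1: proof of $(A_1)$

Write $\xi=\xi_1$, $Q=1+\xi g$ and $\mathbf g=(Dg,D^2g,D^3g)$. With $LX=B(X,1)=X''''-PX''+2X'$, equation (13) reads
$$Q\,L(\xi g)=4Q'Q'''-3Q''^2-PQ'^2.\tag{14}$$

From the given point go up until $\xi>0$, and then go right to infinity. Since $D\log\xi=-1+O(\rho^{-1})$, the vertical part has length less than $7$, and $|\xi|\le Ce^{-s/2}$ on the whole path. At infinity $g\to1$ and $\mathbf g\to0$. This follows from (5), (11), the exponential form of the $T_{n,j}$ and Cauchy's estimates.

Assume $|g-1|\le\frac14$ and $|\mathbf g|\le1$. Then $|Q|\ge\frac14$. Indeed, $|\xi g|>\frac54$ on the vertical part, while on the horizontal part either $|\xi|\le\frac12$ or $\operatorname{Re}(\xi g)>0$.

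Lemma 6 gives $L\xi=O(p^4\xi\rho^{-2})$. So by Leibniz's rule
$$L(\xi g)=p^4\xi\big[(D-1)^2(D-2)Dg+O(|\mathbf g|\rho^{-1}+\rho^{-2})\big].$$
Also
$$Q^{(k)}=(-p)^k\xi\big(g+O(|\mathbf g|+\rho^{-1})\big),\qquad k=1,2,3.\tag{15}$$
The leading terms on the right of (14) cancel, since $4-3-1=0$. Hence
$$D\mathbf g=M_1\mathbf g+O\big((\rho^{-1}+|\xi|)|\mathbf g|+\rho^{-2}+|\xi|\rho^{-1}\big),$$
where $M_1$ is a constant matrix with eigenvalues $1,1,2$.

Choose a Hermitian norm with $\operatorname{Re}\langle M_1\mathbf g,\mathbf g\rangle\ge\frac12|\mathbf g|^2$. Along the path,
$$\frac d{ds}|\mathbf g|\ge\Big(\frac14-Ce^{-s/2}\Big)|\mathbf g|-CE(s),\qquad E(s)=(\rho_0+s)^{-2}+\rho_0^{-1}e^{-s/2}.$$
The bounded vertical part is absorbed in the term $Ce^{-s/2}$. Integrating from infinity gives $|\mathbf g|\le C'E(s)$, and then $g-1=O(1/\rho_0)$. This improves the assumed bounds. Now (12) and (15) give $(A_1)$.

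### Step 2: $(A_j)$ implies $(A_{j+1})$

Let $j<n$, and suppose $2\le|\xi_{j+1}|\le4$ at $\zeta_0$. Put
$$\nu=-j(1-j/n)\,\eta(\zeta_0),\qquad\lambda_*(\zeta)=\xi_j(\zeta_0)\,e^{\zeta_0-\zeta}.$$
Since $1-j/n\ge1/(j+1)$, we have $|\nu|\asymp|\eta(\zeta_0)|$.

*The path.* From $\zeta_0$ go up by less than $2\pi$, until both $\nu\lambda_*$ and $\nu^{1/2}\lambda_*$ make an angle of at least $\pi/8$ with the real axis. This is possible because the excluded phases have total measure at most $\pi$. Then go right until $|\lambda_*|=3$, and call the endpoint $\zeta_1$.

By (8) the path has length $O(\log\rho)$. So $\eta$ and each $\xi_i/\lambda_*$, $i\le j+1$, are constant on it up to factors $1+O(\rho^{-1}\log\rho)$. The function $h=|\lambda_*|^{-1}+|\nu\lambda_*|$ satisfies
$$2|\nu|^{1/2}\le h\le5,\qquad\int h\,|d\zeta|=O(1).\tag{16}$$

*The comparison functions.* Define
$$U(\lambda)=-\theta\log\big(\lambda^{j-1}(1+\lambda)(1+\nu\lambda)\big),\qquad V=-\theta U=\frac\lambda{(1+\lambda)^2}+\frac{\nu\lambda}{(1+\nu\lambda)^2}.$$
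If $|\log(\lambda/\lambda_*)|\le\frac1{10}$, then
$$U+j,\ V=O(h),\qquad|\theta V|\asymp h,\qquad(\theta V)^2=V^2-4V^3-4\nu+O(|\nu|h).\tag{17}$$

To see this, note that $\lambda$ and $\nu\lambda$ stay away from $\pm1$, and $\nu\lambda^2$ stays away from $1$. The first estimate follows at once.

The two summands $V_1,V_2$ of $V$ satisfy $|\theta V_1|\asymp|\lambda|^{-1}$ and $|\theta V_2|\asymp|\nu\lambda|$. When these sizes are comparable, both are $O(|\nu|^{1/2})$, and then $\theta V=\lambda^{-1}(\nu\lambda^2-1+O(|\nu|^{1/2}))$. This proves $|\theta V|\asymp h$.

Finally, $(\theta V_i)^2=V_i^2-4V_i^3$ exactly. The cross terms are evaluated using $V_1,-\theta V_1=\lambda^{-1}(1+O(h))$ and $V_2,\theta V_2=\nu\lambda(1+O(h))$. This proves (17).

*The equations.* Put $\tilde v=v-2\mu u$. While $u$ and $\tilde v$ are bounded, (8)–(10) give
$$Du=\tilde v+O(\rho^{-1}),\qquad D\tilde v=w+O(|\nu|+|\tilde v|\rho^{-1}),\tag{18}$$
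$$w^2=\tilde v^2-4\tilde v^3-4\eta\,u(1+u/n)+O\big((|\tilde v|^2+|\nu|)\rho^{-1}\big).\tag{19}$$

Write $\varepsilon=\varepsilon_j$. At $\zeta_1$, Claim $(A_j)$ and (17) give $\lambda=\lambda_*(1+O(\varepsilon))$ such that
$$\tilde v=V(\lambda),\qquad w=-\theta V(\lambda)+O(\varepsilon),\qquad \Delta:=u-U(\lambda)=O(\varepsilon).$$
Continue $\lambda$ towards $\zeta_0$ by the equation $V(\lambda)=\tilde v$. Do so as long as $|\log(\lambda/\lambda_*)|\le\frac1{10}$ and $|\Delta|\le c_0$, where $c_0$ is a small constant.

Since $u=-j+O(h+|\Delta|)$, formulas (16), (17) and (19) give
$$w^2-(\theta V)^2=h^2\,O(\varepsilon+|\Delta|).$$
By continuity $w=-\theta V\,(1+O(\varepsilon+|\Delta|))$. Then (18) yields
$$D\log\lambda=-1+O(\varepsilon+|\Delta|),$$
$$D\Delta=V\,(1+D\log\lambda)+O(\rho^{-1})=O\big(h(\varepsilon+|\Delta|)+\rho^{-1}\big).$$
By (16) and Gronwall's inequality, $\Delta=O(\varepsilon)$. Hence $\log(\lambda/\lambda_*)=O(\varepsilon\log\rho)$. Both assumed bounds are improved, so the continuation reaches $\zeta_0$.

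At $\zeta_0$ we have $1/\lambda=O(\rho^{-1})$ and $\nu\lambda=\xi_{j+1}(1+O(\varepsilon_{j+1}))$. This gives the assertion on $(u,v,w)$ in $(A_{j+1})$.

By (12),
$$D\log Q=u+O(\rho^{-1})=U(\lambda_*)+O(\varepsilon+h\varepsilon\log\rho).$$
Also $U(\lambda_*)=D\log\big(\lambda_*^{j-1}(1+\lambda_*)(1+\nu\lambda_*)\big)$. Integrating from $\zeta_1$ and using $(A_j)$ there, we obtain at $\zeta_0$
$$Q=\xi_1\cdots\xi_{j-1}(1+\xi_j)(1+\xi_{j+1})(1+O(\varepsilon_{j+1})).$$
Since $1/\xi_j=O(\rho^{-1})$ at $\zeta_0$, this proves $(A_{j+1})$.

### Step 3: the coefficients and the tail

Fix $x$ and $j\le n$. Then $Q$ is a polynomial in $\kappa$, and each $\xi_i$ with $i\le j$ is a nonzero multiple of $\kappa$. Apply Cauchy's inequality to $Q-\xi_1\cdots\xi_{j-1}(1+\xi_j)$ on the circle $|\xi_j|=2$ in the $\kappa$-plane. By $(A_j)$ we get, for all $\kappa$,
$$Q_j=\xi_1\cdots\xi_j\,e^{\gamma_j}\ \text{ with }\gamma_j=O(\varepsilon_j),\qquad |Q_i|\le C|\xi_1\cdots\xi_j|\,|\xi_j/2|^{i-j}\quad(i\ge j).$$
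Taking $j=J$ and summing over $i$ proves (b).

### Step 4: the error $O(\rho^{-1})$

Apply Steps 1–3 with $\delta/2$ and $2J$ in place of $\delta$ and $J$. Cauchy's estimates in $\zeta$ then give $D^k\gamma_i=O(\rho^{-k})$ in the original sector. Set $\gamma_0=0$, and $Q_i=0$ for $i>n$.

The part of (13) of degree $2j-1$ in $\kappa$ is
$$B(Q_j,Q_{j-1})=-\sum_{i=1}^{j-1}B(Q_{j+i},Q_{j-1-i}).$$
Each term on the right is $O(p^4Q_{j+i}Q_{j-1-i})$. This is $O(p^4\eta^2Q_jQ_{j-1})$, because $\xi_{j+1}/\xi_{j-1}=O(\eta^2)$.

Lemma 6 now gives $D(\gamma_j-\gamma_{j-1})=O(\rho^{-2})$. Integrating along a horizontal ray, on which $\gamma_j\to0$, gives $\gamma_j=O(\rho^{-1})$. Multiplying out $\xi_1\cdots\xi_j$ gives the explicit formula in (a). ∎

## 6. Proof of Corollary 3

By Stirling's formula,
$$|\xi_je^\zeta|\asymp|\kappa|\,|\eta|^{j-1/2}\qquad(j\le n).\tag{20}$$
Passing to the conjugate seed $\overline{\phi(\bar x)}$ replaces $\kappa$ by $\bar\kappa+i$. So it suffices to work in the upper half-plane.

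(a) For $0\le\arg\zeta\le\pi/2$, Theorem 2(b) with $J=1$ gives $Q=1+O(|\kappa|\rho^{-1/2})$ once $\rho$ is large. So $\rho$ is bounded at any zero. By (4), this means $|x-x_n|=O(n^{-2/15})$.

(b) Let $L_j=\log\xi_j+\zeta$, with a branch whose imaginary part is bounded uniformly in $n$. By (7), (8) and (20), $L_j=O(\log\rho)$ and $DL_j=O(\rho^{-1})$. So for large $k$ the map $\zeta\mapsto(2k+1)\pi i+L_j(\zeta)$ is a contraction of the disc $|\zeta-2\pi ik|\le k$. Its fixed point is $\zeta_{j,k}$.

On the unit disc about $\zeta_{j,k}$, Theorem 2 with $J=j+1$ gives
$$Q=\xi_1\cdots\xi_{j-1}\big(1-e^{\zeta_{j,k}-\zeta}+O(1/k)\big).$$
Rouché's theorem gives the zero.

(c) The ratio $\zeta/n$ depends only on $x/n^{2/3}$, and the upper arc is $\zeta/n=ia$, $a>0$. Apply (b) with $j=1$ and $k=\lfloor na/2\pi\rfloor$. ∎

## 7. Proof of Theorem 4

Let
$$\Sigma=\{b\ne0:|\arg b|<\pi/3\},\qquad S=\{x\ne0:|\arg x|<2\pi/3\}.$$
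We construct a $\Sigma$-valued holomorphic solution on $S$ of the alternative discrete Painlevé I equation
$$b_n^2=x+a_n+a_{n+1},\qquad a_0=0,\qquad a_n=\frac n{b_n+b_{n-1}}\quad(n\ge1).\tag{21}$$
We then identify it with the Airy solution.

**An invariant sector.** We claim that for $x\in S$, $b_\pm\in\Sigma$ and $n\ge0$, the equation
$$b^2=x+A_-+A_+,\qquad A_-=\frac n{b+b_-},\quad A_+=\frac{n+1}{b+b_+},$$
has exactly one root in $\Sigma$, counted with multiplicity.

If $b\in\partial\Sigma$, then $-b^2\in\overline\Sigma$ and $A_-+A_+\in\Sigma$. A root on $\partial\Sigma$ would therefore give $-x\in\Sigma$, which is false.

For $b\in\overline\Sigma$ we have $|b+b_\pm|\ge|b|/2$. So any root there satisfies $|b|^2\le|x|+(4n+2)/|b|$, and hence
$$|b|\le C\big(|x|^{1/2}+(n+1)^{1/3}\big).\tag{22}$$
By the argument principle, the number of roots in $\Sigma$ is constant on the connected set $S\times\Sigma^2$.

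At $x=b_\pm=1$ the equation is $(b-1)(b+1)^2=2n+1$. It has one root greater than $1$. The other two have negative sum and positive product, so they lie in the left half-plane. This proves the claim.

The root $b=\Phi_n(x,b_-,b_+)$ is therefore holomorphic. By uniqueness, it is positive when its arguments are positive.

**Iteration.** Set $b_n^{(0)}=(n+1)^{1/3}$ and $b_n^{(k+1)}=\Phi_n(x,b^{(k)}_{n-1},b^{(k)}_{n+1})$. Note that $\Phi_0$ does not depend on $b_-$.

For positive arguments, differentiation gives
$$\Big(2b^2+\sum_\pm\frac{A_\pm b}{b+b_\pm}\Big)\,d\log b=-\sum_\pm\frac{A_\pm b_\pm}{b+b_\pm}\,d\log b_\pm.$$
Since $A_-+A_+\le b^2$, for $x>0$ the iteration contracts the distance $\sup_n|\log(b_n/\tilde b_n)|$ by a factor $\frac12$. The first step has finite length, by (22) and $b^2\ge A_+$. So the iterates converge for $x>0$.

By (22) and Vitali's theorem, they converge on $S$ to holomorphic functions $b_n$ with values in $\overline\Sigma$. These satisfy (22) and are positive for $x>0$. By the open mapping theorem their values lie in $\Sigma$. They solve (21).

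**The derivative.** Let $x>0$, $d_0=0$ and $d_n=a_n/(b_n+b_{n-1})$. Differentiating (21) shows that $c_n=b_n'$ solves
$$2b_nc_n+d_n(c_n+c_{n-1})+d_{n+1}(c_n+c_{n+1})=1.\tag{23}$$
The sequence $c_n=a_{n+1}-a_n$ also solves (23). Indeed, for it $c_n+c_{n-1}=b_n^2-b_{n-1}^2$, so the last two terms equal $2a_nb_n-n$ and $n+1-2a_{n+1}b_n$. Both solutions grow at most polynomially in $n$, by (21), (22) and Cauchy's estimate.

By (21), $a_n\le\min(b_n,b_{n-1})^2$, so $d_n\le\frac12\min(b_n,b_{n-1})$. In terms of $y_n=b_nc_n$, equation (23) therefore has the form
$$k_ny_n+\alpha_n^-y_{n-1}+\alpha_n^+y_{n+1}=1,\qquad k_n>2,\quad0\le\alpha_n^\pm\le\tfrac12,\quad\alpha_0^-=0.\tag{24}$$
Thus $|y_n|\le\frac12+\frac12\max_\pm|y_{n\pm1}|$. Iterating this inequality shows that a solution of polynomial growth satisfies $|y_n|\le1$. The same iteration for the homogeneous equation shows that such a solution is unique. Hence
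$$b_n'=a_{n+1}-a_n,\qquad a_n'=a_n(b_{n-1}-b_n),\tag{25}$$
where the second formula follows from the first and (21).

Starting from $|y_n|\le1$, equation (24) gives successively $y_n\ge0$, $y_n<\frac12$ and $y_n>0$. That is,
$$0<b_nb_n'<\tfrac12.\tag{26}$$

**Identification.** By (21) and (25), $b_0'=b_0^2-x$. So $\exp(-\int b_0)$ solves Airy's equation and is bounded as $x\to+\infty$. Hence $b_0=-\mathrm{Ai}'/\mathrm{Ai}$.

With $T_n=T_n[\mathrm{Ai}]$, induction using (25) and (1) gives
$$a_n=-(\log T_n)'',\qquad b_n=\big(\log(T_n/T_{n+1})\big)'.$$
These identities hold for $x>0$, and so on all of $S$. Thus $b_n(x)=-2^{1/3}q_{n+1}(z)$, which proves (b).

By (22), $T_n'/T_n=-\sum_{k<n}b_k$ is bounded on bounded subsets of $S$. So $T_n$ has no zero in $\overline S$. This is the first statement of (a).

By Corollary 3(c) with $\kappa=0$, the rescaled zeros of $T_n[\phi_+]$ accumulate along an arc ending at $x_1>0$. After rotation, the functions $T_n[\mathrm{Ai}]$ have zeros with arguments arbitrarily close to $-2\pi/3$. So the angle in (a) is optimal.

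Finally, $a_n$ and $b_n$ are now known to be analytic at $0$. By (21), $a_{n+1}(0)>0$ and $b_n(0)>0$. By continuity, (24) and the bounds $0\le y_n\le\frac12$ hold at $x=0$, so (26) holds there too. Since $b_n^2>x$ and $b_{n+1}^2-b_n^2=b_{n+1}'+b_n'>0$, part (c) follows. ∎
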